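\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\rm(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGamL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\oH}{\overline{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\mathrm{nil}}
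\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact relational complexity on $m$-spaces]{The exact relational complexity of linear groups\\ acting on $m$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relational complexity of a permutation group is the least $r$ for which its orbits on $r$-tuples determine its orbits on all tuples. Let $\F$ be any field and let $2\le m\le n/2$. We prove that the relational complexity of $\PGL_n(\F)$ on the $m$-dimensional subspaces of $\F^n$ is $m(n-m)+4$ if $|\F|\ge3$, and $m(n-m)+1$ if $|\F|=2$. For perfect $\F$, we show that the proper subgroups containing $\PSL_n(\F)$ have relational complexity $m(n-m)+\max\{4,n-m\}$, with at most five small exceptions. We also improve the known bounds for semilinear groups.
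\end{abstract}

\maketitle

\section{Introduction}

Relational complexity arose in Lachlan's theory of homogeneous structures, and was recast for permutation groups by Cherlin \cite{Cherlin}. Let a group $H$ act on a set $\Omega$. Two tuples $X,Y\in\Omega^k$ are \emph{equivalent} if they lie in the same $H$-orbit. We call $(X,Y)$ a \emph{critical pair} of length $k$ if $X$ and $Y$ are inequivalent, but become equivalent when any one coordinate is deleted. The \emph{relational complexity} $\RC(H,\Omega)$ is the greatest length of a critical pair. The \emph{height} $\Ht(H,\Omega)$ is the greatest size of a set $\Delta\subseteq\Omega$ in which each point is moved by an element fixing all the others. Height cannot increase on passing to a subgroup, and $\RC(H,\Omega)\le\Ht(H,\Omega)+1$ by \cite[Lemma 2.1]{GLS}.

Gill, Liebeck and Spiga \cite{binary} completed the classification of the finite primitive groups of relational complexity two. For primitive groups that are not large-base, logarithmic upper bounds were proved by Gill, Lod\`a and Spiga \cite{GLS} and by Kelsey and Roney-Dougal \cite{KRD}. Exact values remain scarce. Recent ones include those of Hudson \cite{Hudson} for $\PSL_2(q)$ and $\PGL_2(q)$, and those of del Valle, Gill and Spiga \cite{dVGS} for affine groups.

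Throughout, $\F$ is a field, $V=\F^n$, and $\Omega_m$ is the set of $m$-dimensional subspaces of $V$. By duality we may take $m\le n/2$. We put
\[N:=m(n-m),\]
and write $\omega(e)$ for the number of distinct primes dividing $e$. The closest earlier work is that of Freedman, Kelsey and Roney-Dougal \cite{FKR}. For $n\ge3$ they found the relational complexity on $\Omega_1$ of every group between $\PSL_n(\F)$ and $\PGL_n(\F)$. For larger $m$ they proved the following.

\begin{theorem}[\cite{FKR}]\label{thm:FKR}
Let $2\le m\le n/2$, let $\PSL_n(q)\le\oH\le\PGamL_n(q)$, and let $e=|\oH:\oH\cap\PGL_n(q)|$. Then
\[N+1\le\RC(\oH,\Omega_m)\le N+n+(m-1)^2+1+\omega(e).\]
\end{theorem}

Our main theorem replaces this interval by an exact value when $\oH\le\PGL_n(\F)$.

\begin{thm}\label{thm:A}
Let $2\le m\le n/2$, and let $\F$ be any field.
\begin{enumerate}
\item
\[\RC(\PGL_n(\F),\Omega_m)=\begin{cases}m(n-m)+1&\text{if }|\F|=2,\\ m(n-m)+4&\text{if }|\F|\ge3.\end{cases}\]
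\item If $\F$ is perfect and $\PSL_n(\F)\le\oH<\PGL_n(\F)$, then
\[\RC(\oH,\Omega_m)=m(n-m)+\max\{4,n-m\},\]
except possibly when $n=2m$ and $\oH$ is one of $\PSL_4(3)$, $\PSL_4(5)$, $\PSL_6(3)$, $\PSL_6(4)$ and $\PSL_6(7)$. In these five cases, $N+m\le\RC(\oH,\Omega_m)\le N+4$.
\end{enumerate}
\end{thm}

Computer calculations reported in \cite{FKR} give the values $5$, $8$, $8$ and $6$ for $\PSL_4(2)$, $\PGL_4(3)$, $\PSL_4(4)$ and $\PSL_4(3)$ on $\Omega_2$. The first three agree with Part (i), and the last shows that Part (ii) needs an exception. We use the value for $\PSL_4(2)$ in the proof, and no other computation.

We also find the height, and hence remove the term $(m-1)^2+1$ from Theorem~\ref{thm:FKR}.

\begin{thm}\label{thm:B}
Let $2\le m\le n/2$.
\begin{enumerate}
\item If $|\F|\ge3$, then $\Ht(\PGL_n(\F),\Omega_m)=N+n-1$.
\item With $\oH$ and $e$ as in Theorem~\ref{thm:FKR}, $\RC(\oH,\Omega_m)\le N+n+\omega(e)$. If $q\ge3$ and $\PGL_n(q)\le\oH$, then $\RC(\oH,\Omega_m)\ge N+4$.
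\end{enumerate}
\end{thm}

We do not determine the exact value for groups that involve field automorphisms, for proper subgroups of $\PGL_n(\F)$ over imperfect fields, or for the last four groups listed in Theorem~\ref{thm:A}(ii).

The constant $4$ has a simple source. In our extremal example, $N$ subspaces force a linear map to be diagonal, and four more prescribe ratios of its entries around a $4$-cycle. For the upper bound, we show that every long critical pair is obstructed by a cycle of such ratios. We then bound the number of remaining subspaces by the number of edges of a triangle-free graph, and show that a longer cycle costs at least as many edges as it gains.

Several ingredients have precedents. Matrix algebras are used to bound irredundant bases on $\Omega_m$ in \cite{KRD}, and our cycles generalise the chains of overlapping supports in \cite[\S2]{FKR}. The bound $d^2/4$ in Lemma~\ref{lem:descent} is an analogue for algebras of Patterson's bound \cite{Patterson} for $p$-subgroups of $\GL_d(p)$. The idea of generating a semisimple subalgebra and then passing to multiplicity spaces is due to Laffey \cite{Laffey}. It was developed by Blumenthal and First \cite{BF}, who also relate irredundant generating sets to independent sets of subspaces.

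In Section~\ref{sec:systems} we bound the size of certain systems of subspaces and endomorphisms. Section~\ref{sec:upper} deduces upper bounds on relational complexity. Section~\ref{sec:lower} gives the lower bounds and proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Systems of subspaces}\label{sec:systems}

In this section $\F$ is algebraically closed, $m\ge1$, and $U$ is a finite-dimensional vector space. Maps act on the left. An endomorphism $u$ \emph{preserves} a subspace $x$ if $ux\subseteq x$, and otherwise \emph{moves} it.

A \emph{system} on $U$ is a finite family $(x_i,u_i)_{i\in B}$ of subspaces of dimension at most $m$ and endomorphisms, such that $u_i$ moves $x_j$ if and only if $i=j$. It is \emph{nilpotent} if the $u_i$ generate a nilpotent algebra. It is \emph{graded} by $U=\bigoplus_aU_a$ if each $x_i$ is a graded subspace, and each $u_i$ maps one summand $U_a$ into one summand $U_b$ and kills the others. We then call $a$ the \emph{tail} and $b$ the \emph{head} of $i$, and write $B_a$ for the set of indices with tail $a$.

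Let $\theta(d)=\theta_m(d)$ be $\lfloor d^2/4\rfloor$ if $d\le2m$, and $m(d-m)$ if $d\ge2m$. Then $\theta(n)=N$ and
\begin{equation}\label{eq:slope}
\theta(d+1)-\theta(d)=\min\{m,\lceil d/2\rceil\}.
\end{equation}

\subsection{Preliminaries}

Let $E$ be a finite-dimensional algebra with identity. By the Wedderburn--Malcev theorem, $E=S\oplus\rad E$, where the complement $S$ can be chosen to contain any given semisimple subalgebra. We call a simple factor of $S$ \emph{large} if it has degree at least $2$. The nilpotent elements of $E$ generate, as an algebra without identity, the ideal $E^\nil$ formed by $\rad E$ and the large factors.

Suppose that $1=\sum e_v$ is a sum of orthogonal idempotents. By choosing matrix units, we see that $E^\nil$ is generated by nilpotent elements of the spaces $e_wEe_v$. If the $e_v$ are primitive, then $E=E^\nil+\sum\F e_v$.

\begin{lemma}\label{lem:trace}
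\leavevmode
\begin{enumerate}
\item Let $(x_i,u_i)_{i\in B}$ be a system in which each $u_i$ is nilpotent, and let $\Phi\in\Hom(U,\F^m)$ be generic. There are linear functionals $\tau_i$ on $\Hom(U,\F^m)$ such that $\tau_i(\Phi u_i)\ne0$, while $\tau_i(\Phi u)=0$ for every nilpotent $u$ preserving $x_i$. In particular, the maps $\Phi u_i$ are linearly independent.
\item Let $x_1,\dots,x_s\in\Omega_m$. If, for each $i$, some nilpotent $u_i$ moves $x_i$ and preserves $x_1,\dots,x_{i-1}$, then $s\le N+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_i$ be the projection onto $x_i$ along the common kernel of the first $\dim x_i$ coordinates of $\Phi$. It factors through $\Phi$, so there is a functional with $\tau_i(\Phi u)=\tr(\pi_iu)$. If $u$ preserves $x_i$, then this is the trace of $u$ on $x_i$. If $u$ moves $x_i$, then $\tr(\pi u)$ is a nonconstant function of the projection $\pi$ onto $x_i$, since any map $U/x_i\to x_i$ can be added to $\pi$. This proves (i).

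In (ii), the matrix $(\tr(\pi_iu_j))$ is triangular with nonzero diagonal, so the $\pi_i$ are linearly independent. They lie in the $N$-dimensional affine space of projections with kernel $\ker\Phi$.
\end{proof}

We also note that if $m\ge2$, then two linearly independent endomorphisms remain independent after composition with a generic $\Phi$. The next lemma describes what happens when the maps $\Phi u_i$ fill all of the available space.

\begin{lemma}\label{lem:full}
Let $m\ge2$. Let $\cN\subseteq\End(U)$ be a nilpotent algebra, and $e\neq0$ an idempotent with $e\cN+\cN e\subseteq\cN$. Let $(x_i,u_i)_{i\in C}$ be a system such that each $u_i$ lies in $\cN e$, each $x_i$ is preserved by $e$, and $|C|=m\rk e$. Then
\begin{enumerate}
\item $\sum_iu_iU$ has dimension at least $m$;
\item if $a\cN\subseteq\cN$ and $a$ preserves every $x_j$, then $au_i\in\F u_i$ for all $i$;
\item $u_ju_i=0$ for all $i,j\in C$.
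\end{enumerate}
\end{lemma}

\begin{proof}
The $\Phi u_i$ form a basis of $\Hom(eU,\F^m)$, which gives (i). Suppose that $\eta\in\cN e$ preserves $x_j$ for all $j\ne i$. Applying the $\tau_j$ shows that $\Phi\eta\in\F\Phi u_i$ for generic $\Phi$, so $\eta\in\F u_i$. Taking $\eta=au_i$ gives (ii).

Now fix $j$. The restrictions of the $\Phi u_i$ span $\Hom(ex_j,\F^m)$. Hence the restrictions of the $u_i$ with $i\ne j$ span a subspace of codimension at most $1$ in $\Hom(ex_j,x_j)$. The maps $eu_i$ therefore induce a space of nilpotent maps of codimension at most $1$ in $\End(ex_j)$. This forces $\dim ex_j\le1$, and so $eu_ix_j=0$ for $i\ne j$. Thus, for every $i$, the map $\eta=u_ju_i$ preserves each subspace of the system other than $x_i$. So $u_ju_i\in\F u_i$, and (iii) follows because $u_j$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $(x_i,u_i)_{i\in B}$ be a graded nilpotent system on $U$, and let $r\le\dim U$. There are a graded subspace $U'$ of dimension $r$ and a triangle-free graph $\Gamma$ on a homogeneous basis of $U'$ such that
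\begin{enumerate}
\item if an edge joins $U_a$ to $U_b$, then $a$ and $b$ are the tail and head of some $i$, in some order;
\item $|B|\le|E(\Gamma)|+\sum_a\min\{|B_a|,\,m\dim(U_a/U'_a)\}$.
\end{enumerate}
In particular, every nilpotent system on $U$ has size at most $\theta(\dim U)$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis in which the $u_i$ are strictly upper triangular, and let $U'$ be spanned by its first $r$ vectors. Let $\cN$ be the nilpotent algebra generated by the restrictions $u_i|_{U'}$. Choose $I\subseteq B$ minimal such that the restrictions with $i\in I$ generate $\cN$. Then $|I|=\dim\cN/\cN^2$.

Give the matrix position $(p,q)$, for $p<q$, the weight $2^q-2^p$. These weights are distinct. The \emph{leading position} of a nonzero element of $\cN$ is its nonzero position of least weight. Let the edges of $\Gamma$ be the leading positions of elements of $\cN$ that are not leading positions of elements of $\cN^2$. There are $|I|$ of them. If two elements have leading positions $(p,q)$ and $(q,s)$, then their product has leading position $(p,s)$, so $\Gamma$ is triangle-free. Each leading position is that of a homogeneous element. A homogeneous element lies in $\cN^2$ unless it has the same tail and head as a generator, so (i) holds.

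For $j\notin I$, choose $\eta_j$ in the algebra generated by $\{u_i:i\in I\}$, with the same tail and head as $u_j$, that agrees with $u_j$ on $U'$. That algebra preserves every $x_j$ with $j\notin I$. Hence $(x_j,u_j-\eta_j)_{j\notin I}$ is a graded nilpotent system whose maps kill $U'$. By Lemma~\ref{lem:trace}(i), at most $m\dim(U_a/U_a')$ of its indices have tail $a$. This proves (ii).

For the last assertion, use the trivial grading, $r=\min\{2m,\dim U\}$, and Mantel's bound $|E(\Gamma)|\le\lfloor r^2/4\rfloor$.
\end{proof}

The next two lemmas reduce general systems to nilpotent ones.

\begin{lemma}\label{lem:morita}
Let $\cA\subseteq\End(U)$ be an algebra with a semisimple subalgebra $S$ containing $1$. Let $f$ be a sum of primitive idempotents of $S$, one from each simple factor. Suppose that $(x_i,u_i)_{i\in B}$ is a system with $u_i\in S+\rad\cA$, and that $S$ preserves every $x_i$. Then there is a nilpotent system $(fx_i,u_i')_{i\in B}$ on $fU$. Moreover, if $u_i=cu_ic'$ for central idempotents $c,c'$ of $S$, then $u_i'=cu_i'c'$.
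\end{lemma}

\begin{proof}
Replace $u_i$ by its component in $\rad\cA$. This leaves us with a system, and retains the equations $u_i=cu_ic'$. As $1\in SfS$, there are $s,s'\in S$ such that $u_i':=fsu_is'f$ moves $x_i$, and hence moves $fx_i$. It preserves $fx_j$ for $j\ne i$.
\end{proof}

Blumenthal and First \cite[Theorem 1.1]{BF}, correcting a bound in \cite{Laffey}, proved that every generating set of the algebra of $r\times r$ matrices has a generating subset of size at most $2r-1$.

\begin{lemma}\label{lem:generate}
Let $\cA$ be generated by a subalgebra $\cA_\varnothing\ni1$ and elements $u_i$, $i\in B$. For $I\subseteq B$, let $\cA_I$ be generated by $\cA_\varnothing$ and $\{u_i:i\in I\}$. Let $M_1,\dots,M_s$ be pairwise non-isomorphic simple $\cA$-modules, and choose $c_t$ so that $M_t$ is a simple $\cA_I$-module for some $I$ of size at most $c_t$. (We may always take $c_t=2\dim M_t-1$.) Assume that the $M_t$ with $c_t=0$ are pairwise non-isomorphic over $\cA_\varnothing$. Then $\cA_I$ maps onto $\prod_t\End(M_t)$ for some $I$ with $|I|\le\sum c_t$.
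\end{lemma}

\begin{proof}
Put the modules with $c_t=0$ first. Suppose that $M_1,\dots,M_{t-1}$ are simple and pairwise non-isomorphic over $\cA_I$, and that $c_t\ge1$. If $M_t$ is not simple over $\cA_I$, add at most $c_t$ indices to make it so. It cannot then be isomorphic to an earlier module, since it was not before.

If instead $M_t$ is simple and isomorphic to an earlier module, then the isomorphism is unique up to scalars, and fails to commute with some $u_i$. Add this index $i$. The lemma follows by induction and the density theorem.
\end{proof}

\begin{proposition}\label{prop:height}
Let $m\ge2$, let $(x_i,u_i)_{i\in B}$ be a system on $V$, and let $d$ be the composition length of $V$ as a module for the algebra $\cA$ generated by $1$ and the $u_i$. Then
\[|B|\le\phi(d):=2n-d+\theta(d),\]
and the inequality is strict if some composition factor has dimension $1$. The function $\phi$ is non-decreasing, with $\phi(4)=2n$, $\phi(n-1)=N+n-m+1$ and $\phi(n)=N+n$. In particular, $|B|\le N+n-1$.
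\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generate} with $\cA_\varnothing=\F$, some $\cA_I$ with $|I|\le2n-d$ maps onto $\cA/\rad\cA$. We save one index if there is a composition factor of dimension $1$, by giving it $c_t=0$. A complement $S$ to the radical of $\cA_I$ is also one for $\cA$, and preserves $x_i$ for $i\notin I$. Lemma~\ref{lem:morita} now gives a nilpotent system of size $|B\setminus I|$ in dimension $d$, so $|B\setminus I|\le\theta(d)$. The remaining assertions follow from \eqref{eq:slope}.
\end{proof}

\subsection{Cyclic systems}

A system is \emph{cyclic with $\ell$ layers} if it is graded by nonzero subspaces $U_a$, $a\in\mathbb Z/\ell\mathbb Z$, and the head and tail of each index differ by at most $1$.

\begin{lemma}\label{lem:mantel}
Let $\Gamma$ be a triangle-free graph on $r$ vertices, partitioned into $\ell$ nonempty, cyclically ordered classes. Suppose that each edge lies within a class or joins consecutive classes. Then $|E(\Gamma)|+\ell\le\lfloor r^2/4\rfloor+4$.
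\end{lemma}

\begin{proof}
By Mantel's theorem we may assume that $\ell\ge5$. If $r=5$, then $|E(\Gamma)|\le5$ and we are done, so let $r\ge6$. If a vertex has degree less than $\lfloor r/2\rfloor$, delete it and use induction.

Otherwise, all degrees are at least $\lfloor r/2\rfloor>2r/5$. A triangle-free graph with minimum degree greater than $2r/5$ is bipartite \cite{AES}. The degree bound then makes $\Gamma$ complete bipartite. One side meets at least three classes. These must be exactly three consecutive classes, with the other side inside the middle one. This contradicts $\ell\ge5$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $m\ge2$, and let $(x_i,u_i)_{i\in B}$ be a nilpotent cyclic system with $\ell$ layers on a space $U$ of dimension $d$. Then $|B|+\ell\le\theta(d)+4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:descent} we may assume that $\ell\ge5$. Lemma~\ref{lem:trace}(i) gives $|B_a|\le m\dim U_a$. Call the layer $a$ \emph{full} if equality holds.

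Suppose first that $d\le2m$ or that no layer is full. Apply Lemma~\ref{lem:descent} with $r=\min\{d,2m\}$, and let $\ell'$ be the number of layers that meet $U'$. None of the other layers is full, so
\[|B|\le|E(\Gamma)|+m(d-r)-(\ell-\ell').\]
The result follows from Lemma~\ref{lem:mantel}.

Now suppose that $d>2m$ and that there are $\sigma\ge1$ full layers. Let $Q$ be the sum of the images of those $u_i$ whose tail is full. Let $q_a=\dim(Q\cap U_a)$ and $q=\dim Q=\sum q_a$. By Lemma~\ref{lem:full}(ii)--(iii), every $u_j$ kills $Q$, so
\[|B_a|\le m(\dim U_a-q_a).\]
Hence a full layer $a$ has $q_a=0$, and then $q_{a-1}+q_{a+1}\ge m$ by Lemma~\ref{lem:full}(i). It follows that $q\ge m$, that $\sigma\le2q/m\le2+(q-m)$, and that the number $\kappa$ of layers meeting $Q$ is at most $2+(q-m)$. A layer that is not full and does not meet $Q$ has $|B_a|+1\le m\dim U_a$. Therefore
\[|B|+\ell\le m(d-q)+\sigma+\kappa\le m(d-m)+4-(m-2)(q-m)\le\theta(d)+4.\qedhere\]
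\end{proof}

\section{Action on $m$-spaces: upper bounds}\label{sec:upper}

From now on $2\le m\le n/2$, and we work with subgroups of $\GL_n(\F)$ in place of their projective images. We write $[k]=\{1,\dots,k\}$, $X=(x_1,\dots,x_k)$ and $Y=(y_1,\dots,y_k)$.

\subsection{Frames and blocks}

Let $\F$ be algebraically closed, and fix $X,Y\in\Omega_m^k$ and an algebra $\cA\subseteq\End(V)$ containing $1$. For $B\subseteq[k]$, let $A(B)$ consist of the elements of $\cA$ that preserve $x_i$ for all $i\in B$.

Suppose that $[k]=B\sqcup J$, with $x_i=y_i$ for $i\in B$. We call the elements of $J$ \emph{colours}. A \emph{frame} for $B$ is a decomposition $1=\sum_{v\in\cV}e_v$ into primitive orthogonal idempotents of $A=A(B)$. Let $\ft$ be the span of the $e_v$, regarded as the algebra of functions on $\cV$, and let $T$ be its group of units. For $P\subseteq\cV$, put $e_P=\sum_{v\in P}e_v$.

A \emph{block} is a nonempty set $P\subseteq\cV$, labelled by a colour $j$, such that
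\begin{itemize}
\item $e_P$ and all nilpotent elements of $e_PAe_P$ preserve $x_j$, and
\item $te_Px_j=e_Py_j$ for some $t\in T$.
\end{itemize}
We say that such a $t$ \emph{solves} $P$. The elements of $e_P\ft$ that preserve $x_j$ form a subalgebra, so they are the functions constant on the parts of some partition of $P$. These parts are again blocks of colour $j$, and $t$ solves $P$ if and only if it solves every part. If there is only one part, then $P$ is \emph{irreducible}. In that case its solutions are the elements of $T$ whose restriction to $P$ is a multiple of one fixed function $t_P$.

\subsection{Upper bounds for $\GL_n(\F)$}

\begin{theorem}\label{thm:GLupper}
For every field $\F$, $\RC(\GL_n(\F),\Omega_m)\le N+4$.
\end{theorem}

A tuple of subspaces is a representation of a star-shaped quiver. By the Noether--Deuring theorem, two tuples are equivalent over $\F$ if and only if they are equivalent over its algebraic closure. We may therefore assume that $\F$ is algebraically closed.

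Suppose for a contradiction that $(X,Y)$ is a critical pair of length $k\ge N+5$. Choose $g_i\in\GL_n(\F)$ with $g_ix_j=y_j$ for all $j\ne i$, and let $\cA$ be the algebra generated by all $g_j^{-1}g_i$. For each $j$,
\begin{equation}\label{eq:gsystem}
(x_i,\,g_j^{-1}g_i)_{i\ne j}\text{ is a system, and its maps generate }\cA.
\end{equation}
Replacing $Y$ by $g_j^{-1}Y$, and each $g_i$ by $g_j^{-1}g_i$, does not change $\cA$.

\begin{lemma}\label{lem:structure}
After such a replacement, there are a partition $[k]=B\sqcup J$, a frame for $B$, and irreducible blocks $P_a$ $(a\in\mathbb Z/\ell\mathbb Z)$ with the following properties.
\begin{enumerate}
\item Every colour occurs among the $P_a$, so that $\ell\ge|J|$, and each $|P_a|\ge2$.
\item There are orthogonal idempotents $\eps_a\in\ft$ with sum $1$ such that $e_{P_a}V\subseteq\eps_aV\oplus\eps_{a+1}V$ and $\eps_ae_{P_a}\ne0$.
\item There are nilpotent elements $u_i\in\cA$ such that $(x_i,u_i)_{i\in B}$ is a cyclic system with layers $\eps_aV$.
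\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a first set of colours.} Choose $B_0\subseteq[k]$ minimal such that the nilpotent elements of $A(B_0)$ preserve all of $x_1,\dots,x_k$, and let $J_0=[k]\setminus B_0$. For $i\in B_0$, minimality gives a nilpotent element of $A(B_0\setminus\{i\})$ that does not lie in $A(B_0)$, and hence moves $x_i$. By Lemma~\ref{lem:trace}(ii), $|B_0|\le N+1$, so $|J_0|\ge4$.

Arrange that $g_j=1$ for one $j\in J_0$. Then $x_i=y_i$ for $i\in B_0$, and all $g_i$ lie in $\cA$. Choose a frame for $B_0$. For each $j\in J_0$, the element $g_j$ is a unit of $A(B_0)$, so there is $t_j\in T$ with $t_j^{-1}g_j\in1+A(B_0)^\nil$. Hence $t_jx_{j'}=y_{j'}$ for all $j'\in J_0\setminus\{j\}$. Thus $\cV$ is a block of each colour. These blocks have no common solution, as $X$ and $Y$ are inequivalent, but they have one when any colour is omitted.

\medskip\noindent\textbf{Step 2: obstructions.} An \emph{obstruction} is a minimal family of irreducible blocks with no common solution. Its blocks have size at least $2$. Splitting the blocks of Step 1 yields an obstruction in which every colour of $J_0$ occurs.

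Consider any obstruction with $\ell\ge4$ blocks. Form a multigraph on its blocks by joining $P$ to $P'$, with label $t_P(v)/t_{P'}(v)$, for each $v\in P\cap P'$. A subfamily has a common solution exactly when the product of the labels around each of its cycles is $1$. A shortest cycle with product different from $1$ has no chord, and by minimality it visits every block. So the blocks can be listed as $P_a$, $a\in\mathbb Z/\ell\mathbb Z$, in such a way that two of them meet if and only if they are consecutive. In particular, their union has at least $\ell$ elements.

Now choose $J\supseteq J_0$ maximal such that some frame for $B=[k]\setminus J$ admits an obstruction $(P_a)$ in which every colour occurs. Let $\eps_a=e_{P_a\setminus P_{a+1}}$, and add to $\eps_0$ the idempotents $e_v$ with $v$ in no $P_a$. Then (i) and (ii) hold.

To prove (iii), it suffices to find, for each $i\in B$, a block $P=P_a$ and a nilpotent element of $e_PA(B\setminus\{i\})e_P$ that moves $x_i$. Indeed, this element can then be chosen in some $e_wA(B\setminus\{i\})e_v$ with $v,w\in P$. So suppose that for some $i\in B$ there is no such element, and put $A'=A(B\setminus\{i\})$.

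\medskip\noindent\textbf{Step 3: adding the colour $i$.} Refine the frame to a frame for $B\setminus\{i\}$, with idempotents $e'_w$ and group of units $T'\ge T$. For each old block $P=P_a$, the nilpotent elements of $e_PA'e_P$ lie in $A(B)$. So $P$, once refined, is still a block of its old colour, and is also a block of colour $i$.

Consider the family of all these blocks. If $t\in T'$ solves $P$ in colour $i$, then $te_P\in A(B)$. For $v\in P$, the diagonalisable element $te_v$ of the local algebra $e_vA(B)e_v$ is then a multiple of $e_v$. Hence the new family has no common solution. If an old colour is omitted, then the remaining old blocks have a common solution in $T$, and this also solves the blocks of colour $i$. After splitting, we therefore obtain an obstruction in which every colour of $J$ occurs. By the maximality of $J$, the colour $i$ does not occur.

The unit $g_i$ of $A'$ maps $x_j$ to $y_j$ for all $j\in J$. Let $\lambda_w$ be the unique eigenvalue of $e'_wg_ie'_w$ on $e'_wV$. Let $P$ be a block of the new obstruction, of colour $j$. The algebra $e'_PA'e'_P$ has no large factor. For otherwise some $e'_w$ with $w\in P$ would lie in $(e'_PA'e'_P)^\nil$ and so preserve $x_j$, whereas $P$ is irreducible and $|P|\ge2$. Thus $e'_Pg_ie'_P\equiv\sum_{w\in P}\lambda_we'_w$ modulo the radical.

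Since $t_P^{-1}e'_Pg_ie'_P$ preserves $x_j$, it follows that $\lambda$ restricts to a multiple of $t_P$ on $P$. The blocks are connected and have no common solution, so $\lambda$ vanishes on their union. As $g_i$ is a unit, each $e'_w$ with $\lambda_w=0$ belongs to a large factor of $A'/\rad A'$. The degrees of the large factors of $A'$ therefore sum to at least $|J|$.

\medskip\noindent\textbf{Step 4: a contradiction.} By Step 3, $A'$ contains a product of matrix algebras of degrees $\mu_1\le\dots\le\mu_s$, with each $\mu_\alpha\in\{2,3\}$ and $\sum\mu_\alpha\ge|J|\ge4$. Decompose $V$ into simple modules for the factors $2,\dots,s$ and $1$-spaces that these factors kill. Ignoring the first factor has provided at least two such $1$-spaces.

For each $\alpha\ge2$, fix one summand belonging to the factor $\alpha$, with standard basis $b_1,\dots,b_{\mu_\alpha}$. The matrix units $E_{p+1,p}$ and $E_{p,p+1}$ of this factor, with the subspaces $\langle b_1,\dots,b_p\rangle$ and $\langle b_{p+1},\dots,b_{\mu_\alpha}\rangle$ respectively, form a system of size $2(\mu_\alpha-1)$. These subspaces have dimension and codimension at most $2$ in the summand. The dimensions of the other summands have every subset sum from $0$ to $n-\mu_\alpha$. As $2\le m\le n-2$, each of our subspaces can be enlarged to an $m$-space by adding other summands.

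We obtain a system of $m$-spaces and nilpotent elements of $A'$, of size
\[\sum_{\alpha\ge2}2(\mu_\alpha-1)\ge\sum_{\alpha\ge1}\mu_\alpha-2\ge|J|-2.\]
List its subspaces after those indexed by $B\setminus\{i\}\subseteq B_0$, for which Step 1 supplies nilpotent elements. Lemma~\ref{lem:trace}(ii) gives $k-3=(|B|-1)+(|J|-2)\le N+1$, a contradiction.
\end{proof}

We keep the notation of Lemma~\ref{lem:structure}, and treat the cases $m\ge3$ and $m=2$ separately.

\begin{proof}[Proof of Theorem~\ref{thm:GLupper} for $m\ge3$]
If $V$ has composition length at most $4$ over $\cA$, then \eqref{eq:gsystem} and Proposition~\ref{prop:height} give $k\le2n+1\le N+4$. So we may assume that $V$ has composition length $d\ge5$ over the subalgebra $\cB$ generated by the $\eps_a$ and the $u_i$.

For a simple $\cB$-module $M$, let $r_M=\dim M$, and let $\lambda_M$ be the number of $a$ with $\eps_aM\ne0$. These layers are consecutive, since $M$ is simple and the system is cyclic. We claim that Lemma~\ref{lem:generate} applies to $\cB$, with the span of the $\eps_a$ as initial subalgebra and with
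\[c_M=3(r_M-1)-(\lambda_M-1).\]
If $r_M=1$, then the $u_i$ act as zero, so these modules are distinguished by the $\eps_a$. If $\lambda_M<r_M$, then $c_M\ge2r_M-1$. If $\lambda_M=r_M\ge2$, then the $u_i$ act as multiples of matrix units, which form a strongly connected digraph. Two spanning trees, directed towards and away from one vertex, use at most $2r_M-2=c_M$ of them. This proves the claim.

We obtain $I\subseteq B$, with $|I|\le\sum_Mc_M$, and a complement $S$ to $\rad\cB$ that contains the $\eps_a$ and preserves $x_i$ for all $i\in B\setminus I$. For each $M$, merge the layers that meet $M$. At least $\ell-\sum_M(\lambda_M-1)$ layers remain, and their idempotents are central in $S$. Lemma~\ref{lem:morita} gives a nilpotent cyclic system with these layers, of size $|B\setminus I|$, in dimension $d$. By Proposition~\ref{prop:cyclic},
\[k\le|B|+\ell\le3\sum_M(r_M-1)+\theta(d)+4\le3(n-d)+\theta(d)+4.\]
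As $m\ge3$ and $d\ge5$, \eqref{eq:slope} shows that this is at most $\theta(n)+4=N+4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GLupper} for $m=2$]
Here $N+4=2n$. Suppose that the $\cA$-module $V$ has $n_0$ composition factors of dimension $1$, and $d_1$ others of total dimension $n_1$. If $n_0>0$, choose $a$ such that $\eps_a$ is nonzero on a factor of dimension $1$, and let $j_0$ be the colour of $P_a$. Otherwise, let $j_0$ be any colour. Put $h_i=g_{j_0}^{-1}g_i$.

\medskip\noindent\textbf{Step 1: the large factors.} By \eqref{eq:gsystem} and Lemma~\ref{lem:generate}, there is $I\subseteq[k]\setminus\{j_0\}$, with $|I|\le2n_1-d_1$, such that the algebra generated by $\{h_i:i\in I\}$ contains a copy $S_1$ of the product of the large factors of $\cA$. Let $1-e$ be the identity of $S_1$. Then $\rk e=n_0$, and $e$ is central modulo $\rad\cA$.

For $i\notin I\cup\{j_0\}$, the $2$-space $x_i$ is preserved by $S_1$. So either $x_i\subseteq eV$, or $x_i$ is a simple $S_1$-module. Let $R$ and $R'$ be the sets of indices of these two kinds.

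Apply Lemma~\ref{lem:morita} to $(x_i,h_i(1-e))_{i\in R'}$, with $S=S_1\oplus\F e$. We get a nilpotent system of $1$-spaces whose maps kill $eV$, and $\dim fV/eV=d_1$. Lemma~\ref{lem:trace}(i), applied to $1$-spaces, gives $|R'|\le d_1$. If $n_0=0$, then $R=\varnothing$ and $|R'|\le\theta_1(d_1)=d_1-1$, so $k\le2n$. We may therefore assume that $n_0>0$. As $k\le1+2n_1+|R|$, it remains to prove that
\begin{equation}\label{eq:R}
|R|+1\le2n_0.
\end{equation}

\medskip\noindent\textbf{Step 2: deficiencies.} Let $E=A(R\cap B)$ and $\cN_0=E\cap\rad\cA$. The algebra $E$ contains $S_1$ and the $\eps_a$. Lift $\eps_ae\eps_a$ modulo $\cN_0$ to an idempotent $\eps_a'\in\eps_aE\eps_a$, and let $e'=\sum\eps'_a$. Then $e'-e\in\cN_0$. So $\rk e'=n_0$, and $e'$ acts as the identity on every $E$-module on which $e$ does. This applies to $x_i$ for $i\in R\cap B$, and to every $E$-module of dimension $1$.

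For $i\in R\cap B$, replace $u_i$ by $u_ie'$. We still have a cyclic system. Moreover, now $u_i\in\rad\cA$, since a nilpotent element kills the composition factors of dimension $1$, and $e'$ kills the others. Let $C_a$ be the set of $i\in R\cap B$ with tail $a$, and let
\[\delta_a=2\rk\eps_a'-|C_a|.\]
Call $a$ \emph{void} if $\eps_a'=0$, and \emph{full} if it is not void and $\delta_a=0$.

Let $Q$ be the sum of the images of the $u_i$ with full tail. For such $i$, Lemma~\ref{lem:full}, with $\cN=\rad\cA$, gives $Eu_i=\F u_i$. Hence $Q\subseteq e'V$. The same lemma shows that $Q$ is killed by $\cN_0$ and by all $u_j$ with $j\in R\cap B$.

Put $q_a=\dim\eps_aQ$ and $\rho_a=\dim\Phi\cN_0\eps_a'$, for generic $\Phi$. By Lemma~\ref{lem:trace}(i), the $\Phi u_i$ with $i\in C_a$ are linearly independent modulo $\Phi\cN_0\eps_a'$. All of these maps lie in $\Hom(\eps_a'V/\eps_aQ,\F^2)$, so
\begin{equation}\label{eq:delta}
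\delta_a\ge2q_a+\rho_a.
\end{equation}
In particular, if $a$ is full, then $q_a=0$, and so $q_{a-1}+q_{a+1}\ge2$ by Lemma~\ref{lem:full}(i).

We claim that if $a$ is void and the colour $j$ of $P_a$ lies in $R$, then $\rho_{a+1}\ge2$. As $P_a$ is irreducible and $|P_a|\ge2$, no $e_v$ with $v\in P_a$ kills $x_j$. So there is $z\in e_{P_a}x_j$ with $\eps_az\ne0$. Then $ez=z$ and $e'z=\eps'_{a+1}z$, while $z':=(1-e')z\ne0$. Put $\eta=(1-e')e\eps'_{a+1}\in\cN_0\eps'_{a+1}$. We have
\[z'=(1-e')ez=\eta z+(1-e')ez'.\]
Since $(1-e')e$ is nilpotent, $\eta\ne0$. Since $e'\eta=0$, the $E$-module $E\eta\subseteq\cN_0\eps'_{a+1}$ has dimension at least $2$. The claim follows.

\medskip\noindent\textbf{Step 3: counting.} Let $\Lambda$ be the set of $a$ such that $a$ is not void or the colour of $P_a$ lies in $R$. The choice of $j_0$ gives $|\Lambda|\ge|R\cap J|+1$. For each $a\in\Lambda$, distribute one unit as follows.
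\begin{itemize}
\item If $a$ is void, give it to $a+1$.
\item If $a$ is full, share it between $a-1$ and $a+1$, giving at most $q_{a\pm1}/2$ to $a\pm1$.
\item Otherwise, give it to $a$.
\end{itemize}
By \eqref{eq:delta}, a layer $b$ receives at most $q_b+\rho_b/2\le\delta_b/2$ from its neighbours, and if it receives anything from them, then $\delta_b\ge2$. It receives a unit from itself only if $\delta_b\ge1$. So it receives at most $\delta_b$ in total. Hence
\[|R\cap J|+1\le|\Lambda|\le\sum_b\delta_b=2n_0-|R\cap B|,\]
which is \eqref{eq:R}. Thus $k\le2n$, a contradiction.
\end{proof}

\subsection{Upper bounds for $\SL_n(\F)\le H\le\GL_n(\F)$}

\begin{theorem}\label{thm:SLupper}
If $\F$ is perfect and $\SL_n(\F)\le H\le\GL_n(\F)$, then $\RC(H,\Omega_m)\le N+\max\{4,n-m\}$.
\end{theorem}

\begin{proof}
Let $(X,Y)$ be a critical pair for $H$ of length $k$, and choose $g_i\in H$ with $g_ix_j=y_j$ for $j\ne i$. By Theorem~\ref{thm:GLupper}, we may assume that $Y=gX$ for some $g\in\GL_n(\F)$. Put $h_i=g^{-1}g_i$, and let $\cA$ be the algebra generated by the $h_i$ over the algebraic closure. Then
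\begin{equation}\label{eq:jump}
h_i\notin A([k])+\rad\cA\quad\text{for all }i.
\end{equation}
Indeed, both summands are defined over the perfect field $\F$. So otherwise there would be $a\in A([k])$, defined over $\F$, with $\det a=\det h_i$, and $ga$ would be an element of $H$ mapping $X$ to $Y$. From now on we work over the algebraic closure.

Let $d$ be the composition length of $V$ over $\cA$, and apply Proposition~\ref{prop:height} to the system $(x_i,h_i)_{i\in[k]}$. If $d=n-1$, then $k\le\phi(n-1)-1=N+n-m$. If $d\le n-2$, then $k\le\phi(n-2)$. This is at most $\phi(n-1)-1$ if $n\ge5$, and equals $7$ if $n=4$. So we may assume that $d=n$. All nilpotent elements of $\cA$ then lie in $\rad\cA$.

\medskip\noindent\textbf{Step 1: a spanning family.} We use frames and blocks for the pair $(X,X)$. Call a family of irreducible blocks \emph{spanning} if every $t\in\ft$ that is constant on each block lies in $A([k])$. When $J=\varnothing$, the empty family is spanning. Choose $J$ maximal such that some frame for $B=[k]\setminus J$ admits a spanning family, and let $\mathcal P$ be a minimal such family.

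Every colour $j$ occurs in $\mathcal P$. To see this, write $h_j=t+\nu$, with $t\in\ft$ and $\nu\in\rad A(B)$. If $P$ has colour $j'\ne j$, then $e_Ph_je_P$ and $e_P\nu e_P$ preserve $x_{j'}$, so $t$ is constant on $P$. But $t\notin A([k])$ by \eqref{eq:jump}. Hence $|J|\le|\mathcal P|$.

For each $i\in B$, some nilpotent element of $e_PA(B\setminus\{i\})e_P$ moves $x_i$, where $P$ is a member of $\mathcal P$ or a singleton. For if not, refine the frame as in Step 3 of Lemma~\ref{lem:structure}. The members of $\mathcal P$ remain blocks, and each old singleton becomes a block of colour $i$. After splitting, these form a spanning family: a function that is constant on the new blocks preserves $x_i$, so lies in the old $\ft$, and is then constant on the members of $\mathcal P$. This contradicts the maximality of $J$.

We thus have a nilpotent system $(x_i,u_i)_{i\in B}$, graded by the spaces $e_vV$, in which each tail and head are equal or lie in a common member of $\mathcal P$. Lemma~\ref{lem:descent}, with $r=2m$, gives $U'$ and $\Gamma$ with $|B|\le|E(\Gamma)|+m(n-2m)$.

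\medskip\noindent\textbf{Step 2: counting.} Regard $\mathcal P$ as a hypergraph on $\cV$. Fix a vertex $z$ of $\Gamma$. Choose a root in each component of the hypergraph, so that $z\in e_vV$ for one of the roots $v$. By minimality, each $P\in\mathcal P$ contains an element $c_P$ that is separated from its root when $P$ is deleted. The $c_P$ are distinct, since $P$ is the last step of any shortest path from the root to $c_P$.

Mark one vertex of $\Gamma$ in each space $e_{c_P}V$ that meets $U'$. At most $n-2m$ of these spaces do not meet $U'$. So if $h$ vertices are marked, then
\[k\le|B|+|\mathcal P|\le|E(\Gamma)|+h+(m+1)(n-2m).\]

We claim that in any induced subgraph that contains $z$ and has $r$ vertices, the number of edges plus the number of marks is at most $\lfloor(r+1)^2/4\rfloor$. Taking $r=2m$ will give $k\le(m+1)(n-m)$, as required.

The claim is clear for $r\le2$, so let $r\ge3$. By induction, we may assume that each vertex other than $z$ has degree at least $\lceil r/2\rceil$, with strict inequality if it is unmarked. Take an edge that avoids $z$. The neighbourhoods of its ends are disjoint independent sets, so they partition the vertices. It follows that the subgraph is $K_{r/2,r/2}$ and that every vertex other than $z$ is marked. So $z$ lies on a $4$-cycle with three marked vertices, which belong to blocks $P,P',P''$ say.

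Assign to each edge of this cycle a block that contains the indices of both its ends. Both routes round the cycle from $z$ to the vertex marked for $P$ must use $P$, and similarly for $P'$ and $P''$. This needs six edges, a contradiction.
\end{proof}

\subsection{Upper bounds for $\GL_n(2)$}

Let $\mathrm{Gr}$ be the variety of $(n-m)$-spaces over $\overline{\F}_2$. It has dimension $N$.

\begin{lemma}\label{lem:fixed}
Let $n\ge5$, and let $g\in\GL_n(\overline\F_2)$ be non-scalar. The fixed points of $g$ on $\mathrm{Gr}$ have codimension at least $2$. They have codimension at least $3$ unless $g$ is a scalar plus a map of rank $1$.
\end{lemma}

\begin{proof}
There is an $r$-space $Z$ with $Z\cap gZ=0$ for $r=1$. The rational canonical form shows that there is one for $r=2$, unless $g$ is a scalar plus a map of rank $1$. Write the space as $Z\oplus Z'\oplus gZ$. Conjugate $g$ by the scalars $s^{-1},1,s$ on these summands, multiply by $s^{-2}$, and let $s\to\infty$. The limit is a map $\eta$ of rank $r$ with $\eta^2=0$. By semicontinuity, it suffices to bound the dimension of the set of $W$ preserved by $\eta$.

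The conditions $\eta W=0$ and $W\supseteq\operatorname{im}\eta$ have codimensions $r(n-m)$ and $rm$. The only other possibility is that $r=2$ and $\eta W$ is a $1$-space $L$. Then $L\subseteq W\subseteq\eta^{-1}L$, and such $W$ form a set of dimension at most $1+(m-1)(n-m-1)=N-(n-2)$.
\end{proof}

\begin{theorem}\label{thm:two}
If $n\ge5$, then $\Ht(\GL_n(2),\Omega_m)\le N$.
\end{theorem}

\begin{proof}
Suppose that $(x_i,h_i)$ is a system of $N+1$ elements of $\Omega_m$ and of $\GL_n(2)$. Let $C\subseteq\Lambda^{n-m}\overline{\F}_2^{\,n}$ be the cone over $\mathrm{Gr}$, so that $\dim C=N+1$. An $m$-space $x$ defines, by exterior product, a linear function $f_x$ on $C$, and is determined by it.

Let $E$ be an $\F_2$-subalgebra of $\End(V)$, and write $E/\rad E=\prod_\alpha M_{r_\alpha}(\F_{2^{d_\alpha}})$. Let $G_E$ be the algebraic group of units of $E\otimes\overline\F_2$ on which the norm to $\F_2$ of the determinant of each factor is $1$. It is connected, it contains all units of $E$, and
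\[\dim G_E=\dim\rad E+\sum_\alpha(r_\alpha^2d_\alpha-1).\]
Every Galois-invariant character of the unit group is trivial on $G_E$. Hence $G_E\le\SL_n$, and $G_E$ fixes $\prod f_x$, where $x$ runs over any Galois orbit of $E$-invariant $m$-spaces.

If a connected group fixes some functions and moves another, then the last is transcendental over the rest. Using the groups $G_{\F_2[h_i]}$, we see that the $f_{x_i}$ are algebraically independent.

We claim that any two elements $h=h_i$ and $h'=h_j$ commute. Let $E=\F_2[h,h']$ and $G=G_E$. Since $E$ is generated by units, at most one factor of $E/\rad E$ is $\F_2$. Suppose that $\dim G\le2$. Then $E$ is a product of fields, or $E=\F_2\oplus\rad E$ with $\dim\rad E\le2$, or $E\cong\F_4\times\F_2[t]/(t^2)$. In each case $E$ is commutative.

Suppose instead that $\dim G\ge3$. As $G$ fixes $N-1$ algebraically independent functions, its orbits on $C$ and on $\mathrm{Gr}$ have dimension at most $2$. Therefore
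\[\dim\{(g,W)\in G\times\mathrm{Gr}:gW=W\}\ge N+\dim G-2.\]
The group $G$ contains only finitely many scalars. So Lemma~\ref{lem:fixed} shows that the closed set of elements of the form ``scalar plus rank at most $1$'' is all of $G$. For a matrix over $\F_2$, the scalar must be $1$. Hence $h=1+v\psi$ and $h'=1+v'\psi'$ are transvections, and $hh'-1$ has rank at most $1$. This forces $v=v'$ or $\psi=\psi'$, and the claim follows.

The commuting maps $h_i$ preserve some $m$-space over $\overline\F_2$. The product of the $f_x$ over its Galois orbit is a nonconstant function fixed by every $G_{\F_2[h_i]}$. Together with the $f_{x_i}$, it gives $N+2$ algebraically independent functions on $C$, a contradiction.
\end{proof}

\section{Action on $m$-spaces: lower bounds}\label{sec:lower}

Let $\F$ be arbitrary, and let $a_1,\dots,a_m,b_1,\dots,b_{n-m}$ be a basis of $V$. For nonempty sets $P\subseteq[m]$ and $Q\subseteq[n-m]$, and for $c\in\F$, define the $m$-space
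\[z(P,Q,c)=\Big\{\sum_{p=1}^m\xi_pa_p+\beta\sum_{q\in Q}b_q\ :\ \sum_{p\in P}\xi_p=c\beta\Big\}.\]
Let $U_{pq}=z(\{p\},\{q\},0)$. These $N$ subspaces also underlie the lower bound in \cite{FKR}. We use three observations.
\begin{enumerate}[label=\rm(\alph*)]
\item Each $\langle a_p\rangle$ and each $\langle b_q\rangle$ is an intersection of some of the $U_{pq}$. So their pointwise stabiliser in $\GL_n(\F)$ is the group of diagonal matrices.
\item A diagonal matrix maps $z(P,Q,1)$ to $z(P,Q,c)$ if and only if its entries on $\{a_p:p\in P\}$ have a common value $s$, its entries on $\{b_q:q\in Q\}$ have a common value $t$, and $c=s/t$.
\item The transvection $b_q\mapsto b_q+\gamma a_p$ maps $z(P,Q,c)$ to $z(P,Q,c+\gamma)$ if $(p,q)\in P\times Q$, and fixes it otherwise.
\end{enumerate}

\begin{proposition}\label{prop:lower}
Let $D$ be a subgroup of $\F^*$ containing all $n$th powers, and let $H=\{g\in\GL_n(\F):\det g\in D\}$.
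\begin{enumerate}
\item If $D\ne1$, then $H$ has a critical pair of length $N+4$ that is inequivalent under $\Gamma\mathrm L_n(\F)$.
\item If $D\ne\F^*$, then $H$ has a critical pair of length $N+n-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $[m]\times[n-m]$ into rectangles $P_i\times Q_i$, and let $\alpha\in\F^*$. Let $X$ consist of all $U_{pq}$, followed by the spaces $z_i=z(P_i,Q_i,1)$. Obtain $Y$ from $X$ by replacing $z_1$ with $z(P_1,Q_1,\alpha)$.

Suppose that for each $i$ there is a diagonal matrix $d_i\in H$ that is scalar on each $P_j$ and each $Q_j$, and that maps $z_j$ to the corresponding entry of $Y$ for all $j\ne i$. Then $X$ and $Y$ become equivalent when $z_i$ is deleted. They also become equivalent when $U_{pq}$ is deleted, for $(p,q)\in P_i\times Q_i$, since by (c) we may follow $d_i$ by a transvection that corrects the image of $z_i$.

For (i), split each of $[m]$ and $[n-m]$ into two nonempty parts, take the four resulting rectangles, and choose $\alpha\in D\setminus\{1\}$. By (a) and (b), a linear map taking $X$ to $Y$ would give scalars with
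\[s_1/t_1=\alpha,\qquad s_1/t_2=s_2/t_1=s_2/t_2=1.\]
This is impossible. Field automorphisms fix $X$, so no semilinear map takes $X$ to $Y$ either. Any three of the four equations can be solved in powers of $\alpha$, and this provides the $d_i$.

For (ii), take the rectangles $[m]\times\{q\}$, and choose $\alpha\notin D$. A linear map taking $X$ to $Y$ has determinant $s^n\alpha^{-1}\notin D$, for some $s$. When the condition on $z_i$ is dropped, the entry on $b_i$ is free, so we can choose $d_i$ with determinant $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $|\F|\ge3$, Part (i) follows from Theorem~\ref{thm:GLupper} and Proposition~\ref{prop:lower}(i) with $D=\F^*$. For $|\F|=2$, the lower bound is in Theorem~\ref{thm:FKR}. The upper bound follows from Theorem~\ref{thm:two} when $n\ge5$, and the value $\RC(\PSL_4(2),\Omega_2)=5$ is given in \cite[\S1]{FKR}.

For Part (ii), let $H$ be the preimage of $\oH$ in $\GL_n(\F)$, and let $D=\det H\ne\F^*$. The upper bound is Theorem~\ref{thm:SLupper}. Proposition~\ref{prop:lower} gives the lower bound $N+n-m$, and also the lower bound $N+4$ if $D\ne1$. This leaves the case where $D=1$ and $n-m\le3$. Here $\F=\F_q$, with $q\ge3$ and $q-1$ dividing $n$, and $(n,m)$ is $(4,2)$, $(5,2)$ or $(6,3)$. These conditions yield exactly the five listed groups.
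\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
After extending scalars, Proposition~\ref{prop:height} gives $\Ht(\PGL_n(\F),\Omega_m)\le N+n-1$ for every field $\F$.

Now let $|\F|\ge3$, and choose $\alpha\ne0,1$. Take all $U_{pq}$, together with the $n-1$ spaces $z(\{p\},\{q\},1)$ for which $(p,q)$ is an edge of a fixed spanning tree of $K_{m,n-m}$. If $(p,q)$ is not an edge of the tree, then a transvection moves only $U_{pq}$. If it is an edge, take the diagonal matrix with entries $1$ and $\alpha$ on the two components left by deleting it. This matrix moves only $z(\{p\},\{q\},1)$, and its product with a suitable transvection moves only $U_{pq}$. This proves (i).

Harper \cite[Lemma 3.1]{Harper} showed that if $K$ is a finite permutation group and $L$ is a normal subgroup with cyclic quotient, then $\Ht(K)\le\Ht(L)+\omega(|K/L|)$. As in \cite{FKR}, we apply this to $\oH$ and $\oH\cap\PGL_n(q)$. It gives $\Ht(\oH,\Omega_m)\le N+n-1+\omega(e)$, and hence the upper bound in (ii). The lower bound follows from Proposition~\ref{prop:lower}(i).
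\end{proof}

\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H os and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BF} Y. Blumenthal and U. A. First, Irredundant generating sets for matrix algebras, arXiv:2503.19387.

\bibitem{Cherlin} G. Cherlin, Sporadic homogeneous structures, in \emph{The Gelfand Mathematical Seminars, 1996--1999}, Birkh\"auser, 2000, 15--48.

\bibitem{dVGS} C. del Valle, N. Gill and P. Spiga, On the maximum relational complexity of affine groups, arXiv:2610.20077.

\bibitem{FKR} S. D. Freedman, V. Kelsey and C. M. Roney-Dougal, The relational complexity of linear groups acting on subspaces, \emph{J. Group Theory} (2024), doi:10.1515/jgth-2023-0262; arXiv:2309.16111.

\bibitem{binary} N. Gill, M. W. Liebeck and P. Spiga, \emph{Cherlin's conjecture for finite primitive binary permutation groups}, Lecture Notes in Math. 2302, Springer, 2022.

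\bibitem{GLS} N. Gill, B. Lod\`a and P. Spiga, On the height and relational complexity of a finite permutation group, \emph{Nagoya Math. J.} 246 (2022), 372--411.

\bibitem{Harper} S. Harper, The maximal size of a minimal generating set, \emph{Forum Math. Sigma} 11 (2023).

\bibitem{Hudson} S. Hudson, A paper on calculating the height and relational complexity of the primitive actions of $\PSL_2(q)$ and $\PGL_2(q)$, arXiv:2607.20295.

\bibitem{KRD} V. Kelsey and C. M. Roney-Dougal, On relational complexity and base size of finite primitive groups, \emph{Pacific J. Math.} 318 (2022), 89--108.

\bibitem{Laffey} T. J. Laffey, Irredundant generating sets for matrix algebras, \emph{Linear Algebra Appl.} 52/53 (1983).

\bibitem{Patterson} A. R. Patterson, The minimal number of generators for $p$-subgroups of $\GL(n,p)$, \emph{J. Algebra} 32 (1974), 132--140.

\end{thebibliography}

\end{document}
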